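\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\expk}{$\eps$-\textsc{exp-kernel}}
\newcommand{\subk}{$\eps$-\textsc{subset-kernel}}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1}}

\title{Optimal Subset Kernels for Stochastic Points in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A kernel of a stochastic point set in $\R^d$ approximates its expected width in every direction.
Huang, Li, Phillips and Wang constructed a kernel of $O(\eps^{-(d-1)/2})$ artificial deterministic points in $O(\eps^{-(d-1)}m\log m)$ time, where $m$ is the input size.
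They asked whether a small kernel can be made of input points if their probabilities may be changed.
We show that for every fixed $d\ge3$, in both the existential and the locational model, such a reweighted subset of independent points attains relative error $\pm\eps$ with the optimal size $O(\eps^{-(d-1)/2})$.
It can be computed deterministically in $O(m+\eps^{-O(1)})$ time, and the original kernel can then be computed in the same time for all $d\ge 2$.
The optimal size bound does not extend to reweighted subsets in the plane.
In the existential model we prove that $O(\eps^{-2/3})$ points suffice there, and that $\Omega(\eps^{-1/2-1/62})$ may be necessary.
\end{abstract}

\section{Introduction}

\topic{Uncertain Data Models:}
Noisy geometric data are often described by giving probabilities to the input points.
We work in $\R^d$ for a constant $d$, with the two models studied in \cite{HLPW}.
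\begin{enumerate}
\item In the \emph{existential model}, each of $n$ given points $s$ appears independently with probability $p_s$.
\item In the \emph{locational model}, each of $n$ points independently chooses a location from its own finite distribution.
\end{enumerate}
A \emph{site} is a point in the first model, and a point together with one of its possible locations in the second.
We identify a site $s$ with its position and write $p_s>0$ for its probability.
The \emph{size} of a stochastic point set is its number of sites.
The input $\calP$ has the set of sites $X$ and size $m$.

\topic{Coresets:}
The width of a finite set $P$ in direction $u$ is $\omega(P,u)=\max_{x,y\in P}\ip{x-y}{u}$, with $\omega(\emptyset,u)=0$.
An \emph{$\eps$-kernel} is a subset that retains a $1-\eps$ fraction of every width.
Every finite set has one of size $O(\eps^{-(d-1)/2})$, computable in $O(|P|+\eps^{-O(1)})$ time, and points on a sphere show that this size is optimal \cite{AHV,Chan}.
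Such a kernel is small, fast to compute, and made of input points.
We ask whether all three properties can be kept when the input is stochastic.

\subsection{Problem Formulations}

Let $\omega(\calP,u)=\E_{P\sim\calP}[\omega(P,u)]$.
An \expk\ \cite{HLPW} is a set $S$ with $(1-\eps)\omega(\calP,u)\le\omega(S,u)\le\omega(\calP,u)$ for all $u$.
The first main theorem of Huang, Li, Phillips and Wang \cite{HLPW} constructs one with $O(\eps^{-(d-1)/2})$ points in $O(\eps^{-(d-1)}m\log m)$ time.
Its points are averages of input sites.

They also prove that a subset with the \emph{original} probabilities may need $\Omega(n)$ points.
They obtain a small subset only in the existential model with all probabilities at least a constant $\beta$; its size is $O(\beta^{-(d-1)}\eps^{-(d-1)/2}\log(1/\eps))$.
Whether \emph{new} probabilities always allow a small subset is left open in \cite[Section 2.2]{HLPW}.

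\begin{definition}
A \emph{reweighted subset} of $\calP$ is a set $\calS$ of independent stochastic points, in the same model, whose sites are sites of $\calP$ with arbitrary new probabilities.
In the locational model, each retained point thus gets a new distribution on its own locations.
We call $\calS$ an \subk\ if
\[
(1-\eps)\,\omega(\calP,u)\le\omega(\calS,u)\le(1+\eps)\,\omega(\calP,u)\qquad\text{for all }u\in\R^d.
\]
\end{definition}

The error here is two-sided. Dividing the reported widths by $1+\eps$ gives the one-sided form above, with $2\eps$ in place of $\eps$.

\subsection{Our Results}

Running times refer to the real RAM with floor, square root, exponential and logarithm.
All hidden constants, including the exponent in $\eps^{-O(1)}$, depend only on $d$.

\topic{Subset kernels.}
Our main theorem makes no assumption on the probabilities.

\begin{theorem}\label{thm:main}
Let $\calP$ have size $m$, in either model.
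If $d\ge3$, then $\calP$ has an \subk\ of size $O(\eps^{-(d-1)/2})$.
If $d=2$, it has one of size $O(\eps^{-2/3})$ in the existential model and $O(\eps^{-1})$ in the locational model.
In every case the kernel can be computed deterministically in $O(m+\eps^{-O(1)})$ time.
\end{theorem}

The size is optimal for $d\ge3$: when $\calP$ is deterministic, the sites of an \subk\ form an $\eps$-kernel.
Running the algorithm of \cite{HLPW} on our kernel and shrinking its output by a factor $1+O(\eps)$ gives the following improvement of their running time.

\begin{corollary}\label{cor:det}
For every $d\ge2$ and in either model, an \expk\ of $O(\eps^{-(d-1)/2})$ deterministic points can be computed in $O(m+\eps^{-O(1)})$ time.
\end{corollary}

The difficulty in Theorem~\ref{thm:main} is that expected width is nonlinear in the probabilities.
We move the probabilities in small steps until few of them are nonzero.
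By convexity, only $O(\eps^{-(d-1)/2})$ directions need to be monitored, and each step is chosen to have no first-order effect in these directions.
We then show that $O(\eps^{-(d-1)/2}+\eps^{-1})$ linear constraints keep the accumulated second-order effect below $O(\eps)$.

\topic{The plane.}
It is natural to expect the size $O(\eps^{-(d-1)/2})$ for $d=2$ as well. This is false.

\begin{theorem}\label{thm:lower}
For every sufficiently small $\eps$, there is a planar instance in the existential model for which every \subk\ has size $\Omega(\eps^{-16/31})=\Omega(\eps^{-1/2-1/62})$.
\end{theorem}

So in the existential model, among the dimensions $d\ge2$, reweighted subsets match the deterministic size bound exactly when $d\ge3$.

\subsection{Other Related Work}

Munteanu, Sohler and Feldman \cite{MSF} treated the stochastic enclosing ball.
Huang and Li \cite{HL} gave constant-size coresets for stochastic $k$-center and $j$-flat-center.
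Their coresets are weighted collections of point sets, and not sets of independent points.
Reweighting is also central to the sparsification of zonoids and sums of norms \cite{BLM,JLLS,RR}, where the objective is linear in the weights.

Several of our tools come from earlier work.
Poisson intensities and Tukey depth were used in \cite{HLPW} to approximate the distribution of the width.
Our walk is a variant of the discrepancy walks of Lovett and Meka \cite{LM}, Levy, Ramadas and Rothvoss \cite{LRR}, and Bansal, Laddha and Vempala \cite{BLV}.
In particular, combining multiplicative weights with a subspace on which a quadratic form is bounded by its diagonal is taken from \cite{LRR}.
The geometric arguments use the coverings of Arya, da Fonseca and Mount \cite{AFM} and Dudley's projection from a sphere \cite{Dudley}.
The lower bound uses the connection between distance sums and $L_2$ discrepancy, as in Alexander's method \cite{Alex}.

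\section{Expected Width and Test Directions}\label{sec:prelim}

We assume that $\eps$ is small and aim for relative error $O(\eps)$.
We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ if also $b\lesssim a$.
Let $B$ be the Euclidean unit ball.
For $z\in\R^X$ and a region $H$, let $z(H)=\sum_{s\in H}z_s$.

\topic{Masses.}
The width in direction $u$ is the measure of the set of $t$ for which the hyperplane $\ip xu=t$ separates the realized points.
In the existential model, first multiply all probabilities by $1-\eps$.
Each side of a hyperplane keeps at least a $1-\eps$ fraction of its probability of being occupied, so expected widths change by a factor $1-O(\eps)$.
Then put
\[
\lambda_s=-\ln(1-p_s)\le\ln(1/\eps),\qquad \theta=\min\Bigl\{1,\sum_s\lambda_s\Bigr\},\qquad\mu_s=\lambda_s/\theta .
\]
In the locational model we may assume $n\ge2$, and we put $\theta=1$ and $\mu_s=p_s$.
We call $\mu_s$ the \emph{mass} of $s$.
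The total mass $\Lambda=\mu(X)$ is at least $1$, and it equals $1$ if $\theta<1$.

Partition $X$ into \emph{blocks}: a single block in the existential model, and one block for each point in the locational model.
A vector $\nu\in\R^X_{\ge0}$ is \emph{admissible} if it has the same block sums as $\mu$.
It defines a reweighted subset $\calP_\nu$, with probabilities $1-e^{-\theta\nu_s}$ or $\nu_s$ respectively.
For a halfspace $H$ with no site on its boundary, let
\[
\pi_H(\nu)=\theta^{-2}\Pr_{P\sim\calP_\nu}[\text{$P$ meets both $H$ and its complement}].
\]
Then
\[
W_\nu(u):=\theta^{-2}\omega(\calP_\nu,u)=\int\pi_{\{x:\ip xu>t\}}(\nu)\,dt ,
\]
and $W_\nu$ is a seminorm.
The next two lemmas are proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:cross}
Let $\nu$ be admissible and $a=\min\{\nu(H),\Lambda-\nu(H)\}$.
Then $\pi_H(\nu)\asymp\min\{a,1\}$ and $|1-\pi_H(\nu)|\lesssim e^{-a}$.
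If $z$ has zero block sums, then the directional derivatives satisfy
\[
|\partial_z\pi_H(\nu)|\lesssim\sum_{s\in H}|z_s|,\qquad
|\partial_z^2\pi_H(\nu)|\lesssim e^{-a/2}\Bigl(z(H)^2+\sum_v z_v(H)^2\Bigr).
\]
Here $z_v$ is the restriction of $z$ to the block of the point $v$.
The sum over $v$ is omitted in the existential model.
\end{lemma}

\begin{lemma}\label{lem:normal}
Suppose that the sites affinely span $\R^d$.
In $O(m)$ time we can find affine coordinates in which, for a constant $R\ge1$,
\begin{equation}\label{eq:normal}
W_\mu(u)\asymp|u|,\qquad \mu(\R^d\setminus RB)\le\tfrac12,\qquad\sum_{|s|>R}\mu_s|s|\lesssim1 .
\end{equation}
\end{lemma}

Being an \subk\ is an affine invariant, so we assume \eqref{eq:normal}.
If the sites do not span $\R^d$, we work in their affine hull.
On a line, the proof below gives size $O(1/\eps)$; in the existential model the two extreme points with a suitable common probability are even an exact kernel.

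We use the following covering theorem, stated for constant dimension.

\begin{theorem}[\cite{AFM}]\label{thm:cover}
Let $d\ge2$ and $0<\delta\le1$, and let $L\subset\R^d$ be a convex body with centroid $0$.
Then $L$ can be covered by $O(\delta^{-(d-1)/2})$ centrally symmetric convex bodies, each of which stays inside $(1+\delta)L$ when expanded by a factor $3$ about its center.
\end{theorem}

\begin{lemma}\label{lem:test}
In time polynomial in $m$ and $1/\eps$ we can find a set $U$ of $O(\eps^{-(d-1)/2})$ unit vectors with the following property.
If a seminorm $W'$ satisfies $|W'-W_\mu|\lesssim\eps$ on $U$, then $W'=(1\pm O(\eps))W_\mu$ everywhere.
\end{lemma}

\begin{proof}
For $d=1$ one vector suffices, so let $d\ge2$ and write $W=W_\mu$.
Take a set $G$ of polynomial size that is $\eps$-dense, in the norm $W$, in the sphere $\{W=1\}$.
Call $u,u'\in G$ \emph{adjacent} if both $W(2u-u')$ and $W(2u'-u)$ are at most $1+\eps$.
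Apply Theorem~\ref{thm:cover} to $\{W\le1\}$ with $\delta=\eps$.
Two points in the same covering body are adjacent, since $2u-u'$ and $2u'-u$ lie in its expansion.
Hence a maximal set $U_0\subseteq G$ of pairwise nonadjacent points has size $O(\eps^{-(d-1)/2})$.
Let $U$ consist of the unit vectors along $U_0$.

By \eqref{eq:normal}, $W'=1\pm O(\eps)$ on $U_0$.
Let $M$ be the maximum of $W'$ on $\{W=1\}$.
Every $g\in G$ is equal or adjacent to some $u\in U_0$, and
\[
2W'(g)\le W'(2g-u)+W'(u),\qquad 2W'(u)\le W'(2u-g)+W'(g).
\]
Choose $g$ with $W'(g)\ge(1-\eps)M$.
The first inequality gives $2(1-\eps)M\le(1+\eps)M+1+O(\eps)$, so $M\le1+O(\eps)$.
The second then gives $W'\ge1-O(\eps)$ on $G$, and therefore on $\{W=1\}$.
\end{proof}

\section{$\eps$-Kernels Under the Subset Constraint}\label{sec:upper}

In this section we prove the size bounds of Theorem~\ref{thm:main}, with running time polynomial in $m$ and $1/\eps$.
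Put $k(\delta)=\delta^{-2/3}$ in the planar existential case, and $k(\delta)=\delta^{-(d-1)/2}+\delta^{-1}$ otherwise.
The target size is $O(k(\eps))$.

\subsection{A Sparsifying Walk}

\begin{lemma}\label{lem:walk}
Let $x^0\in\R^m_{\ge0}$, with the coordinates partitioned into blocks.
Let $V\subseteq\R^m$ be a subspace defined by one equation per block, involving only that block, and by $q$ further equations, one of which is $\sum_sz_s=0$.
Put $\Omega=(x^0+V)\cap\R^m_{\ge0}$.
Let $F_1,\dots,F_h$ be smooth functions, and let $A_1,\dots,A_h$ be positive semidefinite matrices with
\[
|\partial_z^2F_i(x)|\le z^TA_iz\qquad(x\in\Omega,\ z\in V).
\]
Fix $0<\xi<1$. Call a coordinate \emph{free} if it exceeds $\xi$ and so does another coordinate of its block.
Then there is $x\in\Omega$ with at most $4(q+2h+1)$ free coordinates and
\[
|F_i(x)-F_i(x^0)|\le2\sum_s(A_i)_{ss}\,x_s^2+\xi\qquad(1\le i\le h).
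\]
Given the gradients of the $F_i$, it can be found in time polynomial in $m$, $q$, $h$, $1/\xi$, $\|x^0\|_1$ and the largest entry of the $A_i$.
\end{lemma}

\begin{proof}
Let $D_i$ be the diagonal part of $A_i$.
Choose $M\ge1$, polynomial in these parameters, so that $|z^T(A_i-4D_i)z|\le M$ whenever $\|z\|_\infty\le1$.
Put
\[
\tau=\frac{\xi}{1+\ln h},\qquad\eta=\frac{\tau}{M(1+\|x^0\|_1)}\le\xi .
\]
Start with $x=x^0$ and counters $L_i=0$.

Suppose that there are $N>4(q+2h+1)$ free coordinates.
Let $y_i=e^{L_i/\tau}$, let $A$ be the restriction of $\sum_iy_iA_i$ to the free coordinates, and let $D$ be its diagonal part.
A zero diagonal entry of $A$ has a zero row.
On the other coordinates, $D^{-1/2}AD^{-1/2}$ is positive semidefinite with trace at most $N$.
It has at most $N/4$ eigenvalues above $4$, so $z^TAz\le4z^TDz$ on a subspace of dimension at least $3N/4$.
Symmetric Gaussian elimination on $4D-A$ finds such a subspace.

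At most $N/2$ blocks contain free coordinates, and $N/2+q+2h+1<3N/4$.
So this subspace contains a vector $z\in V$ with $\|z\|_\infty=1$ that is orthogonal to $x$ and to all $\nabla F_i(x)$ and $D_ix$.
Replace $x$ by $x+\eta z\in\Omega$, and add $\ell_i=\eta^2z^T(A_i-4D_i)z$ to $L_i$.

Each step increases $\|x\|_2^2$ by at least $\eta^2$, while $\|x\|_1$ stays fixed.
Hence there are at most $\|x^0\|_1^2/\eta^2$ steps.
We have $\sum_iy_i\ell_i\le0$ and $|\ell_i|/\tau\le\eta^2M/\tau\le1$.
Since $e^t\le1+t+t^2$ for $|t|\le1$, a step multiplies $\sum_iy_i$ by at most $1+(\eta^2M/\tau)^2$.
The total factor is at most $e$, so at the end $L_i\le\tau(1+\ln h)=\xi$.

By Taylor's theorem, a step changes $F_i$ by at most $\frac12\eta^2z^TA_iz=\frac12\ell_i+2\eta^2z^TD_iz$.
The same step increases $x^TD_ix$ by exactly $\eta^2z^TD_iz$.
Summing over the steps proves the bound.
\end{proof}

To use this lemma we need linear constraints that make $\sum_s(A_i)_{ss}x_s^2$ small throughout $\Omega$.
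One family of constraints keeps deep halfspaces heavy, so that the factor $e^{-a/2}$ in Lemma~\ref{lem:cross} stays small.
A second family prevents outlying sites from collecting much mass.

\subsection{Preserving Tukey Depth}

For an integer $1\le j\le\Lambda/(d+1)$, let $T_j$ be the set of points $x$ such that every closed halfspace containing $x$ has mass at least $j$.
This is a convex polytope, computable in polynomial time.
It is nonempty by the centerpoint theorem, and it lies in $RB$ by \eqref{eq:normal}.

We need Matou\v{s}ek's partition theorem \cite{Mat} in the following form.
For every constant $\gamma>0$, a finite point set can be split in polynomial time into $O(1)$ classes such that, for any halfspace, the classes that meet both it and its complement contain at most a $\gamma$ fraction of the points.
Repeated points are handled by an infinitesimal perturbation.

\begin{lemma}\label{lem:depth}
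Let $c=1/(4d+4)$.
\begin{enumerate}
\item Every closed halfspace disjoint from $T_j$ has mass less than $(d+1)j$.
\item For each $x\in T_j$, we can compute in polynomial time $O(1)$ linear functionals on $\R^X$ with the following property.
If $\nu\ge0$ agrees with $\mu$ on these functionals, then $\nu(H)\ge2cj$ for every closed halfspace $H\ni x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $T_j$ is the intersection of the sets $\conv Y$ over all $Y\subseteq X$ with $\mu(X\setminus Y)<j$.
If $H$ misses $T_j$, then by Helly's theorem it misses the intersection of at most $d+1$ of them.
Every site in $H$ is omitted by one of these sets $Y$, which proves the first part.

For the second part, repeatedly choose at most $d+1$ sites of positive remaining mass whose hull contains $x$, and remove the same amount from each.
A round ends when one of them is exhausted, or when the amounts of all rounds sum to $j/(d+1)$; in the latter case we stop.
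Until we stop, less than $j$ mass has been removed, so $x$ lies in the hull of what remains and the process can continue.
The removed measure $\mu'\le\mu$ has total mass at most $j$.
It satisfies $\mu'(H)\ge j/(d+1)=4cj$ for every closed halfspace $H\ni x$.

Split $\mu'$ into atoms of mass $cj/m$, discarding a remainder of total mass at most $cj$.
Apply the partition theorem to the atoms with $\gamma=c$.
The classes contained in any closed halfspace $H\ni x$ then have total mass at least $2cj$.
For a class $C$, let $\alpha^C_s$ be the mass of its atoms at $s$, divided by $\mu_s$.
Then $\sum_C\alpha^C_s\le1$.
If $\ip{\alpha^C}{\nu}=\ip{\alpha^C}{\mu}$ for all $C$, we get
$\nu(H)\ge\sum_{C\subseteq H}\ip{\alpha^C}{\nu}\ge2cj$.
\end{proof}

\subsection{Grouping the Outlying Sites}

Let $K\subseteq RB$ be a nonempty convex polytope, and suppose that every closed halfspace disjoint from $K$ has mass at most $a$, where $a\ge1$.
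Let $r(s)$ be the distance from $s$ to $K$.
For a unit vector $u$, let $g_u(s)=\max\{0,\ip su-\max_{x\in K}\ip xu\}$, so that $g_u(s)\le r(s)$.

\begin{lemma}\label{lem:groups}
Let $0<\delta\le R$.
The sites with $r(s)>\delta$ can be partitioned in polynomial time into groups in each of the following ways.
\begin{enumerate}
\item There are $O(\delta^{-(d-1)/2}+\delta^{-1})$ groups, and $\mu(Q)\,r(s)\lesssim a\delta(1+|s|)$ whenever $s$ lies in a group $Q$ with $|Q|>1$.
\item If $d=2$, there are $O(\delta^{-2/3})$ groups, and $\mu(Q)\,(g_u(s)-g_u(s'))\lesssim a\delta(1+|s|)$ whenever $s,s'$ lie in a group $Q$ and $|u|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:mass}
\sum_{0<r(s)\le4R}\mu_s\,r(s)^{(d-1)/2}\lesssim a .
\end{equation}
For $y$ on the sphere of radius $R+1$, let $x(y)$ be its nearest point in $K$, and let $n(y)$ be the unit vector along $y-x(y)$.
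Both maps are $O(1)$-Lipschitz.
The open halfspace $H_y=\{z:\ip{z-x(y)}{n(y)}>0\}$ misses $K$, so $\mu(H_y)\le a$.

Write a site as $s=x+rn$, where $x$ is its nearest point in $K$ and $0<r=r(s)\le4R$.
The ray from $x$ through $s$ meets the sphere at a point $y_0$ with $x(y_0)=x$ and $n(y_0)=n$.
For $x'=x(y)$ and $n'=n(y)$, the inequality $\ip{x-x'}{n}\ge0$ gives
\[
\ip{s-x'}{n'}\ge r\ip n{n'}-|x-x'|\,|n-n'| .
\]
This is positive when $|y-y_0|$ is at most a small constant times $\sqrt r$.
So $s\in H_y$ for an $\Omega(r^{(d-1)/2})$ fraction of the sphere.
Averaging $\mu(H_y)\le a$ over $y$ proves \eqref{eq:mass}.

Next, note that any set $Y$ of sites can be split greedily into $O(1+\mu(Y)/b)$ groups, each of which is a singleton or has mass at most $b$.
We call this \emph{splitting at $b$}.

For $r=\delta,2\delta,4\delta,\dots$, let $X_r=\{s:r<r(s)\le2r\}$.
For $r<2R$, split $X_r$ at $a\delta/r$.
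By \eqref{eq:mass}, the total number of these groups is at most a constant times
\[
1+\log(R/\delta)+\frac1{a\delta}\sum_{r<2R}r\,\mu(X_r)\lesssim\frac1\delta\max\{1,\delta^{(3-d)/2}\}.
\]
The remaining sites lie outside $RB$, so their total mass is at most $1/2$.
Split them at $\delta$, and use $r(s)\lesssim1+|s|$.
This proves the first part.
The second is proved in Appendix~\ref{app:plane}.
\end{proof}

\subsection{The Construction}\label{sec:construction}

Let $\delta_j=\eps e^{cj/2}$.
Let $j^*$ be the least $j\ge1$ such that $j>\Lambda/(d+1)$ or $\delta_j>R$.
Put $K_j=T_j$ for $j<j^*$, and $K_{j^*}=\{0\}$.
Take $U$ from Lemma~\ref{lem:test}.
For $u\in U$, let $[\alpha_j,\beta_j]$ be the range of $\ip\cdot u$ on $K_j$, and let $O_j(u)$ be the set of sites with $\ip su\notin[\alpha_j-\delta_j,\beta_j+\delta_j]$.

\topic{Constraints.}
Let $\Omega$ be the set of admissible $\nu$ that agree with $\mu$ on the following linear functionals.
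\begin{enumerate}
\item The sum $\sum_s(1+|s|)\nu_s$.
\item For each $j<j^*$, the functionals of Lemma~\ref{lem:depth} for $O(\delta_j^{-(d-1)/2})$ \emph{anchors} in $K_j$.
The anchors are chosen so that their hull is within Hausdorff distance $\delta_j$ of $K_j$; a deterministic kernel of the vertices of $K_j$ provides them.
\item For each $j\le j^*$ with $\delta_j\le R$, the masses of the groups of Lemma~\ref{lem:groups} for $K=K_j$, $\delta=\delta_j$ and $a=(d+1)j$.
We use the second partition in the planar existential case and the first otherwise.
\item For each $u\in U$, with $j$ ranging as in item 3, the sum
\[
b_u(\nu)=\sum_j j\delta_je^{-cj}\sum_{s\in O_j(u)}(1+|s|)\nu_s .
\]
\end{enumerate}
The hypothesis on $a$ in item 3 holds by Lemma~\ref{lem:depth} when $j<j^*$, and because $a>\Lambda$ when $j=j^*$.
Since $\delta_j$ grows geometrically, there are $O(k(\eps))$ functionals in total.
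The set $O_j(u)$ lies in two halfspaces disjoint from $K_j$, so its mass is $O(j)$.
Together with \eqref{eq:normal}, this shows that for all $\nu\in\Omega$,
\begin{equation}\label{eq:budget}
b_u(\nu)=b_u(\mu)\lesssim\sum_jj^2\delta_je^{-cj}\lesssim\eps .
\end{equation}

\topic{Levels.}
Fix $u\in U$.
The \emph{level} of $t\in\R$ is the least $j\ge1$ with $t\notin[\alpha_j+\delta_j,\beta_j-\delta_j]$.
It is at most $j^*$.
If $t$ has level $j\ge2$, then each closed side of the hyperplane $\ip xu=t$ contains an anchor of $K_{j-1}$.
So for every $\nu\in\Omega$ and every $t$ of level $j\ge1$,
\begin{equation}\label{eq:heavy}
\text{both sides of $\ip xu=t$ have $\nu$-mass at least $2c(j-1)$.}
\end{equation}
We ignore the finitely many $t$ whose hyperplane contains a site.

Call $t$ of level $j$ \emph{active} if $t\notin[\alpha_j-\delta_j,\beta_j+\delta_j]$.
In that case let $H_t$ be the side of the hyperplane that misses $K_j$.
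Its sites belong to $O_j(u)$ and are at distance more than $\delta_j$ from $K_j$.
If $\delta_{j^*}>R$, then no $t$ of level $j^*$ is active, because $K_{j^*-1}\subseteq RB$.
So groups have been defined at every level that has active values.
Let
\[
F_u(\nu)=\int_{t\text{ active}}\pi_{H_t}(\nu)\,dt .
\]
The inactive values of level $j$ have measure at most $4\delta_j$.
On them, $|1-\pi|\lesssim e^{-2cj}$ by \eqref{eq:heavy} and Lemma~\ref{lem:cross}.
Their contribution to $W_\nu(u)$ is therefore independent of $\nu\in\Omega$, up to an error of $O(\sum_j\delta_je^{-2cj})=O(\eps)$.
Hence
\begin{equation}\label{eq:WF}
W_\nu(u)-W_\mu(u)=F_u(\nu)-F_u(\mu)+O(\eps)\qquad(\nu\in\Omega).
\end{equation}

\topic{Second derivatives.}
Let $z$ have zero block sums and be annihilated by all the functionals above.
In particular, $z$ sums to zero on every group.
For active $t$ of level $j$, define $S_t$ using the groups of level $j$, as follows.
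In the planar existential case, $S_t$ consists of the sites in $H_t$ whose group is not contained in $H_t$.
Otherwise it consists of the sites in $H_t$ whose group is not a singleton.
Then $z(H_t)=z(S_t)$, and in the locational model also $z_v(H_t)=z_v(S_t)$.
By Lemma~\ref{lem:cross} and \eqref{eq:heavy}, for $\nu\in\Omega$ and a suitable constant $C$,
\[
|\partial_z^2F_u(\nu)|\le z^TA_uz:=C\sum_je^{-cj}\int_{t\text{ active of level }j}\Bigl(z(S_t)^2+\sum_vz_v(S_t)^2\Bigr)dt .
\]
Again the sum over $v$ is omitted in the existential model.
The right side defines a positive semidefinite matrix $A_u$.

Let $l_j(s)$ be the measure of the set of active $t$ of level $j$ with $s\in S_t$, and let $Q_j(s)$ be the group of $s$ at that level.
Then $(A_u)_{ss}\lesssim\sum_je^{-cj}l_j(s)$.
The quantity $l_j(s)$ vanishes unless $s\in O_j(u)$ and $|Q_j(s)|>1$, and it is at most the distance from $s$ to $K_j$.
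In the planar existential case it is also at most $\max_{s'\in Q_j(s)}(g_{w}(s)-g_{w}(s'))$ for one of $w=\pm u$.
So Lemma~\ref{lem:groups} gives $\mu(Q_j(s))\,l_j(s)\lesssim j\delta_j(1+|s|)$ in all cases.
Every $\nu\in\Omega$ satisfies $\nu_s\le\mu(Q_j(s))$.
By \eqref{eq:budget},
\begin{equation}\label{eq:diag}
\sum_s(A_u)_{ss}\,\nu_s^2\lesssim b_u(\nu)\lesssim\eps .
\end{equation}

\topic{Walking and rounding.}
Apply Lemma~\ref{lem:walk} to the functions $F_u$, $u\in U$, in the variables $x_s=(1+|s|)\nu_s$.
This change of variables does not alter the left side of \eqref{eq:diag}.
For $\xi\le\eps$, equations \eqref{eq:WF} and \eqref{eq:diag} give $\nu\in\Omega$ with $O(k(\eps))$ free coordinates and $|W_\nu-W_\mu|\lesssim\eps$ on $U$.

Every block contains a site with $\nu_s\ge1/m$.
Such a site has $|s|\le m\|x^0\|_1$, and $\|x^0\|_1\lesssim\Lambda$ by \eqref{eq:normal}.
Take $\xi=\eps/(m^2\Lambda)$, and move to this site the mass of all coordinates in its block that have $x_s\le\xi$.
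Let $z$ be the resulting change of $\nu$.
Apply the first-derivative bound of Lemma~\ref{lem:cross} to the side of each hyperplane that misses the origin.
It shows that $W_\nu$ changes on unit vectors by $O(\sum_s|z_s|\,|s|)=O(m^2\Lambda\xi)=O(\eps)$.
By Lemma~\ref{lem:test}, $\calP_\nu$ now approximates all expected widths within a factor $1\pm O(\eps)$.

Every site of positive mass was either free or is now alone in its block.
In the existential model there is one block, so the size is $O(k(\eps))$.
In the locational model there are $O(k(\eps))$ sites together with a set $Y$ of deterministic points.
Replace $Y$ by an $\eps$-kernel of $Y$.
The width of each realization $P\supseteq Y$ drops by at most $\eps\,\omega(Y,u)\le\eps\,\omega(P,u)$, and the size becomes $O(k(\eps))$.

\topic{Running time:}
We have $(A_u)_{ss}\lesssim1+|s|$, so in the variables $x_s$ all matrix entries are $O(1)$.
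Also $\Lambda\le m\ln(1/\eps)$.
The functions $F_u$, their gradients and the matrices $A_u$ are integrals of step functions, and can be evaluated after sorting the sites along $u$.
So the whole construction takes time polynomial in $m$ and $1/\eps$.

\section{A Linear Time Algorithm}\label{sec:linear}

To finish the proof of Theorem~\ref{thm:main}, it suffices to prove the following lemma and to run Section~\ref{sec:upper} on its output.

\begin{lemma}\label{lem:reduce}
An $O(\eps)$-\textsc{subset-kernel} of size $\eps^{-O(1)}$ can be computed in $O(m+\eps^{-O(1)})$ time.
\end{lemma}

\begin{proof}
By \eqref{eq:normal}, we may incur additive error $O(\theta^2\eps)$ in each unit direction $u$.
Since $p_s\le\theta\mu_s$, we have
\begin{equation}\label{eq:tail}
\sum_{|s|>R+1}p_s|s|\lesssim\theta,\qquad\Pr[P\ne\emptyset]\lesssim\theta .
\end{equation}

\topic{Far sites.}
Call a site \emph{far} if $|s|>1/\eps$.
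The far sites have total probability $O(\theta\eps)$.
Obtain the \emph{near part} $\calP^\circ$ by deleting them in the existential model, and by conditioning each point on avoiding them in the locational model.
Let $\gamma$ be the probability that a realization of $\calP^\circ$ is nonempty.
We claim that every instance satisfying \eqref{eq:tail}, with at least two points in the locational case, has
\begin{equation}\label{eq:far}
\omega(\calP,u)=\omega(\calP^\circ,u)+\gamma\sum_{s\text{ far}}p_s|\ip su|+O(\theta^2\eps).
\end{equation}
Couple $P\sim\calP$ with $P^\circ\sim\calP^\circ$ by deleting or resampling the far points, and consider
\[
Z=\omega(P,u)-\omega(P^\circ,u)-\mathbf 1[\text{at least two points appear}]\sum_{s\in P\text{ far}}|\ip su| .
\]
It vanishes unless some far site $s$ and some other point both appear.
In that case $|Z|\lesssim1+Y_s$, where $Y_s$ is the sum of $|x|$ over all $x\in(P\setminus\{s\})\cup P^\circ$ with $|x|>R+1$.
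Given that $s$ appears, another point appears with probability $\gamma+O(\theta\eps)\lesssim\theta$, and $\E Y_s\lesssim\theta$ by independence and \eqref{eq:tail}.
So $\E|Z|\lesssim\theta^2\eps$, and \eqref{eq:far} follows.

Partition the directions into $O(\eps^{1-d})$ cones of angular diameter $O(\eps)$.
In each cone keep only the farthest far site $s^*$, and give it probability $\sum_sp_s|s|/|s^*|$, summed over the far sites of the cone.
This changes the middle term of \eqref{eq:far} by $O(\theta^2\eps)$.

It remains to shrink $\calP^\circ$ while preserving $\gamma$, the bounds \eqref{eq:tail}, and the points that own the kept far sites.
We then add the kept far sites back and apply \eqref{eq:far} to the result.
In the locational model, an owner goes to its kept far sites with their new probabilities, and otherwise follows its new near distribution.

\topic{Near sites.}
Cover $B/\eps$ by $N=O(\eps^{-2d})$ grid cells of side $\eps$.
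Moving sites within their cells changes a width by $O(\eps)$, and only when two points appear, which has probability $O(\theta^2)$.
In the existential model, replace the sites of each cell by one of them, with probability $1-\prod_s(1-p_s)$.
This finishes the proof for that model.

In the locational model, merge the sites of each point within each cell.
We must still reduce the number of points.
Choose $L=O(\log(1/\eps))$ with $L\ge2$ and $Ne^{-L/2}\le\eps^2$.
Put $\xi=\eps^2/(NL)$ and $T=\lceil NL/\xi\rceil$.
A cell is \emph{saturated} if its sites have total probability at least $L$.
By \eqref{eq:normal}, every saturated cell meets $RB$.
Mark the owners of the kept far sites and two arbitrary points.
A point is \emph{light} if it is unmarked and falls in an unsaturated cell with probability at most $\xi$.
At most $NL/\xi$ unmarked points are not light.
We leave all points that are not light unchanged.

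For each cell, reassign the probabilities of the light points as follows, where $M$ is their total in that cell.
\begin{itemize}
\item If at most $T$ light points have a site there, keep their probabilities, halving them if the cell is saturated.
\item Otherwise give $T$ of these sites probability $\min\{L,M\}/T$ each, and give the others probability zero.
\end{itemize}
Delete the light points that received nothing; at most $NT$ remain.
Each remaining one has received at most $1/2+2\xi<1$ in total, and at most $2\xi$ in unsaturated cells.
Put the rest of its probability on one of its sites in a saturated cell.
Every unsaturated cell keeps its total probability, so \eqref{eq:tail} is preserved.
Every saturated cell keeps at least $L/2$.

Both before and after this change, all saturated cells are occupied except with probability $Ne^{-L/2}\le\eps^2$.
A light point that falls in the unsaturated cells with probability $q$ can be coupled there with a Poisson process of the same intensities, with failure probability at most $q^2$ \cite{LeCam}.
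These failure probabilities sum to at most $2\xi NL=2\eps^2$.
The total intensities are the same before and after the change.
So the two distributions of the set of occupied cells are within total variation distance $O(\eps^2)$.
All widths are $O(1/\eps)$, so expected widths change by $O(\eps)$.

All steps are implemented by bucketing, in $O(m+\eps^{-O(1)})$ time.
\end{proof}

\section{A Lower Bound in the Plane}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}.
The instance has many nearly parallel rows of points.
Sparsifying a row loses some width at second order.
We add a few points that prevent the kernel from making up this loss elsewhere.

\subsection{The Instance}

For a finite measure $\nu$ in the plane, let $Q_\nu(u)=\iint|\ip{v-w}{u}|\,d\nu(v)\,d\nu(w)$.
Put
\[
\ell=\lfloor\eps^{-1/31}\rfloor,\qquad\rho=\ell^{-4},\qquad\delta=\ell^{-5},\qquad\eta=\frac{\delta}{1000\,\ell},\qquad\alpha_i=10i\eta .
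\]
Fix a $C^\infty$ probability density $f$ on $\R$ that is positive exactly on $(1,2)$.
In this section $\mu$ denotes the measure made of the following \emph{pieces}.
\begin{itemize}
\item For $1\le i\le\ell$, \emph{row} $i$ is the segment $y=i\delta+\alpha_ix$, $1\le x\le2$, with measure $f(x)\,dx/\ell$.
\item \emph{Probe} $w_i$ is the intersection of the lines $y=i\delta+\alpha_ix+\eta$ and $x=3+y/2$. It has mass $1/\ell$.
\item The two \emph{hubs} $z_\pm=(0,\pm1)$ have mass $1$ each.
\end{itemize}
The rows and probes form the \emph{stack}. It has mass $2$ and lies in the strip $0\le y\le2\rho$.

Discretize the rows to get a finitely supported $\mu'$ with $|Q_{\mu'}(u)-Q_\mu(u)|\le\eps|u|$.
The instance gives each point $v$ of $\mu'$ the probability $\zeta\mu'_v$, where $\zeta>0$ is sufficiently small.

To see the role of $\zeta$, consider probabilities $q$ on these points such that all but the largest sum to $\tau$.
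By inclusion--exclusion, a set $H$ is occupied with probability between $(1-\tau)q(H)$ and $q(H)$.
Integrating over hyperplanes, the expected width is $(1-O(\tau))Q_q(u)/2$.
For the instance itself, $\tau=O(\zeta)$.
For an \subk\ with probabilities $q$, we have $q_vq_w|v-w|\lesssim\zeta^2$ for all pairs, so again $\tau\to0$ as $\zeta\to0$.
Thus for small $\zeta$, a kernel of size $k$ yields a measure $\nu=q/\zeta$ with $k$ atoms, all on the pieces, such that
\begin{equation}\label{eq:Q}
|Q_\nu(u)-Q_\mu(u)|\lesssim\eps|u|\qquad\text{for all }u.
\end{equation}
We show that \eqref{eq:Q} forces $k=\Omega(\eps^{-16/31})$.

Put $\Delta=\nu-\mu$.
Let $\nu_i,\mu_i,\Delta_i$ be the restrictions to row $i$, viewed as measures in $x\in[1,2]$.
For a signed measure $A$ on $[1,2]$, define
\[
\|A\|=\max_{1\le t\le2}\Bigl|\int|x-t|\,dA(x)\Bigr|,\qquad T(A)=\iint|x-x'|\,dA(x)\,dA(x').
\]
A $C^2$ function $\phi$ on $[1,2]$ equals $\frac12\int_1^2\phi''(t)|x-t|\,dt$ plus a combination of $|x-1|$ and $|x-2|$. Hence
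\begin{equation}\label{eq:C2}
\Bigl|\int\phi\,dA\Bigr|\lesssim\|\phi\|_{C^2}\,\|A\| .
\end{equation}

\subsection{Approximately Recovering the Pieces}

\begin{lemma}\label{lem:pin}
$\sum_i\bigl(\|\Delta_i\|+|\Delta(w_i)|\bigr)+|\Delta(z_+)|+|\Delta(z_-)|\lesssim\eps'$, where $\eps'=\ell^8\eps$.
\end{lemma}

\begin{proof}
View $Q_\nu(-b,1)$ as a function of $b$.
The contribution of a pair of points is affine in $b$, except for a kink at the slope of the line through them.

Suppose that a set $E$ of pairs has all its slopes in an interval $I\subset[0,1]$ of length at most $\eta$, and that all other slopes are more than $\eta/4$ away from $I$.
Let $I^+$ be the $\eta/4$-neighborhood of $I$.
The pairs outside $E$ contribute an affine function on $I^+$.
The contribution of $E$ is affine on each of the two components of $I^+\setminus I$, and these two affine functions are negatives of each other.
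So the contribution of the pairs outside $E$ is the average of the affine extensions of $Q_\nu(-b,1)$ from the two components.
Consequently, the contribution of $E$ at any $b\in I^+$ is a combination of five values of $Q_\nu$ with bounded coefficients.
By \eqref{eq:Q}, it differs by $O(\eps)$ between $\nu$ and $\mu$.

Pairs within row $i$ have slope $\alpha_i$.
Pairs formed by $w_i$ and row $i$ have slopes in $\alpha_i+[0.4\eta,1.2\eta]$.
All these slopes lie in $[0,\delta/50]$.
Every other pair is vertical or has slope at least $\delta/5$ in absolute value.
So the observation applies to both kinds of pairs.

The pairs within row $i$ contribute $|b-\alpha_i|\,T(\nu_i)$.
Taking $b=\alpha_i+\eta/4$ gives
\[
|T(\nu_i)-T(\mu_i)|\lesssim\eps/\eta .
\]
Let $x_i$ be the abscissa of $w_i$.
For $t\in[1,2]$ and $b=\alpha_i+\eta/(x_i-t)$, the pairs formed by $w_i$ and row $i$ contribute $2\nu(w_i)(b-\alpha_i)\int|x-t|\,d\nu_i(x)$.
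Writing $\varrho=\ell\,\nu(w_i)$, we obtain
\[
\|\varrho\nu_i-\mu_i\|\lesssim\ell\eps/\eta .
\]
By \eqref{eq:C2}, the total mass of $\varrho\nu_i$ is then $O(1/\ell)$.
Therefore
\[
|\varrho^2T(\nu_i)-T(\mu_i)|=\Bigl|\iint|x-t|\,d(\varrho\nu_i-\mu_i)(x)\,d(\varrho\nu_i+\mu_i)(t)\Bigr|\lesssim\eps/\eta .
\]
Since $T(\mu_i)\asymp\ell^{-2}$, it follows that $\varrho=1+O(\ell^2\eps/\eta)$.
Hence $\|\Delta_i\|$ and $|\Delta(w_i)|$ are $O(\ell\eps/\eta)=O(\ell^7\eps)$.

Now consider the hubs.
For bounded $w$ and $u$, the function $v\mapsto|\ip{v-w}{u}|$ on a row is either affine or a bounded multiple of $|x-t|$ with $t\in[1,2]$.
So its integral against $\Delta$ over the stack is $O(\eps')$.
In particular, the pairs within the stack contribute the same to $Q_\nu(u)$ and $Q_\mu(u)$, up to $O(\eps')$.
Put $\nu_\pm=\nu(z_\pm)$ and $A_\pm(u)=\int_{\rm stack}|\ip{v-z_\pm}{u}|\,d\mu(v)$.
By \eqref{eq:Q},
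\[
(\nu_+-1)A_+(u)+(\nu_--1)A_-(u)+2(\nu_+\nu_--1)|u_2|=O\bigl(\eps'(1+\nu_++\nu_-)\bigr).
\]
For $u=(1,0)$ we have $A_+=A_-\ge2$, so $\nu_++\nu_-=2+O(\eps')$.
Subtracting the case $u=(2,-1)$ from the case $u=(2,1)$ gives
\[
(-4+O(\rho))(\nu_+-1)+(4+O(\rho))(\nu_--1)=O(\eps').
\]
Together these imply $\nu_\pm=1+O(\eps')$.
\end{proof}

\subsection{Cancelling the Linear Terms}

We next construct a combination of widths whose derivative at $\mu$ almost vanishes.

\begin{lemma}\label{lem:cert}
There is a function $\kappa$, supported in $[-4,4]$ and with $|\kappa|\lesssim1$, such that
$\psi(x,y)=\int\kappa(\sigma)|x-\sigma y|\,d\sigma$ has the following properties.
\begin{enumerate}
\item $\psi(x,y)=|x|$ when $|x|\ge4|y|$. The derivatives of $\psi$ of order $j\le4$ at $v\neq0$ are $O(|v|^{1-j})$.
\item The potential $V(v)=\int\psi(v-w)\,d\mu(w)$ vanishes at the hubs, is $O(\rho^2)$ at the probes, and has $C^2$ norm $O(\rho^2)$ on each row.
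\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(x)=\int|x-x'|f(x')\,dx'$, a fixed smooth function, and let $\bar x$ be the mean abscissa of the probes.
Define
\[
G(x)=-\tfrac12\bigl(F(x)+\bar x-x\bigr)\ \text{ on }[0.9,2.1],\qquad G(x)=-\tfrac12F(x)\ \text{ on }[2.9,3.1].
\]
For numbers $\beta=O(\rho)$ and $\beta'=O(1)$ to be fixed below, choose a smooth function $g$ with
\[
g(\pm t)=G(t)\pm\beta\ \text{ on these two intervals},\qquad g(0)=\beta',\qquad g(1/2)=0,\qquad g(t)=|t|\ \text{ for }|t|\ge4 .
\]
We may take its first six derivatives to be bounded by absolute constants.
Put $\kappa=g''/2$.
Then $\int\kappa=1$, $\int\sigma\kappa=0$, and $\psi(x,y)=|y|\,g(x/y)$ for $y\ne0$.
The first property follows by homogeneity.

The values of $V$ at the hubs are
\[
V(z_\mp)=\int_{\rm stack}(1\pm y)\Bigl(G\Bigl(\frac{x}{1\pm y}\Bigr)\pm\beta\Bigr)d\mu+2\beta' .
\]
Their difference is $4\beta$ plus a term of size $O(\rho)$ that does not depend on $\beta$ or $\beta'$.
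So a choice of $\beta=O(\rho)$ makes them equal, and a choice of $\beta'=O(1)$ makes them zero.

Now let $v=(x,y)$ lie in the stack.
Along a row, $y$ is an affine function of $x$ with coefficients $O(\rho)$, and the following estimates hold in the $C^2$ norm.
Row $i$ contributes to $V(v)$ the amount
\[
\frac1\ell\int\kappa(\sigma)(1-\sigma\alpha_i)\,F\Bigl(\frac{x-\sigma(y-i\delta)}{1-\sigma\alpha_i}\Bigr)d\sigma=\frac{F(x)+O(\rho^2)}{\ell}.
\]
Indeed, the first-order terms of the Taylor expansion in $\sigma(y-i\delta)$ and $\sigma\alpha_i$ are proportional to $\sigma$, and they integrate to zero.
The probes contribute $\bar x-x$ on a row.
They contribute $0$ at a probe, because $g(1/2)=0$.
The hubs contribute
\[
(1+y)\,G\Bigl(\frac{x}{1+y}\Bigr)+(1-y)\,G\Bigl(\frac{x}{1-y}\Bigr)+2\beta y=2G(x)+O(\rho^2),
\]
since the sum of the first two terms is even in $y$.
By the choice of $G$, the total is $O(\rho^2)$.
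\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Integrate \eqref{eq:Q} at $u=(1,-\sigma)$ against $\kappa$, and substitute $\nu=\mu+\Delta$. This gives
\[
2\int V\,d\Delta+\iint\psi(v-w)\,d\Delta(v)\,d\Delta(w)=O(\eps).
\]
By \eqref{eq:C2} and Lemmas~\ref{lem:pin} and~\ref{lem:cert}, the first term is $O(\rho^2\eps')=O(\eps)$.

Distinct pieces are at distance $\Omega(\delta)$ from each other, so between them the derivatives of $\psi$ of order at most $4$ are $O(\delta^{-3})$.
Apply \eqref{eq:C2} in each variable that ranges over a row.
It shows that pairs from distinct pieces contribute $O(\delta^{-3}\eps'^2)=O(\ell^{31}\eps^2)=O(\eps)$ to the second term.
A probe or hub paired with itself contributes nothing, and row $i$ paired with itself contributes $T(\Delta_i)$.
We conclude that $|\sum_iT(\Delta_i)|\lesssim\eps$.

Let $D_i(t)=\Delta_i([1,t])$ and $M_i=D_i(2)$. Then
\[
T(\Delta_i)=2\int_1^2D_i\,(M_i-D_i)\,dt=\frac{M_i^2}{2}-2\int_1^2\Bigl(D_i-\frac{M_i}{2}\Bigr)^2dt .
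\]
Since $\sum_iM_i^2\lesssim\eps'^2\le\eps$, we get $\sum_i\int_1^2(D_i-M_i/2)^2\,dt\lesssim\eps$.

Let $\nu_i$ have $k_i$ atoms.
They cut $[5/4,7/4]$ into at most $k_i+1$ intervals, on each of which $D_i$ decreases at rate $\Omega(1/\ell)$.
An interval of length $\lambda$ contributes $\Omega(\lambda^3/\ell^2)$ to the integral.
Using convexity twice,
\[
\eps\gtrsim\sum_{i=1}^\ell\frac1{\ell^2(k_i+1)^2}\ge\frac{\ell}{(k+\ell)^2}.
\]
Hence $k=\Omega(\sqrt{\ell/\eps})=\Omega(\eps^{-16/31})$.
\end{proof}

\section{Applications}

The coresets for shape fitting in \cite[Section 5.3]{HLPW} consist of polynomials that need not correspond to points.
A subset kernel does correspond to points, because it can be pulled back through any linearization.

\begin{corollary}
Let $d\ge2$.
In either model, we can compute in $O(m+\eps^{-O(1)})$ time a reweighted subset of size $O(\eps^{-d/2})$ that preserves
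$\E\bigl[\max_{v\in P}|v-z|^2-\min_{v\in P}|v-z|^2\bigr]$
within a factor $1\pm\eps$ for every center $z\in\R^d$.
The expression is taken to be $0$ when $P=\emptyset$.
\end{corollary}

\begin{proof}
This quantity is the expected width of the lifted points $(v,|v|^2)\in\R^{d+1}$ in direction $(-2z,1)$.
Apply Theorem~\ref{thm:main} in dimension $d+1\ge3$.
\end{proof}

In the plane, $O(1/\eps)$ reweighted input sites therefore approximate the expected area of the enclosing annulus around every center.

\section{Concluding Remarks}

For $d\ge3$, expected width has kernels that consist of input points, have the optimal size, and can be computed in linear time for fixed $\eps$.
Three questions remain.
We have not determined the planar exponent: it lies in $[16/31,2/3]$ in the existential model and in $[1/2,1]$ in the locational model.
We do not know whether a subset of optimal size can satisfy $\omega(\calS,u)\le\omega(\calP,u)$ without rescaling.
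Finally, we have not optimized the additive term $\eps^{-O(1)}$, so for small $m$ the algorithm of \cite{HLPW} may be faster than Corollary~\ref{cor:det}.

\appendix

\section{Missing Details in Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
In the existential model, $\pi_H=\phi(\nu(H))$, where
\[
\phi(t)=\theta^{-2}(1-e^{-\theta t})(1-e^{-\theta(\Lambda-t)}),\qquad\phi''(t)=-e^{-\theta t}-e^{-\theta(\Lambda-t)} .
\]
Either $\theta=1$ or $\Lambda=1$.
In both cases, for $t=\nu(H)$, we have $\phi(t)\asymp\min\{a,1\}$, $|1-\phi(t)|\lesssim e^{-a}$, $|\phi'(t)|\le1$ and $|\phi''(t)|\lesssim e^{-a}$.
The claims follow.

In the locational model, put $a_v=\nu_v(H)$ and $x_v=1-a_v$.
Then $\pi_H=1-\prod_vx_v-\prod_va_v$.
This gives $1-\pi_H\le2e^{-a}$, $\pi_H\le\min\{a,1\}$, and the bound on the first derivative.
For the lower bound on $\pi_H$, suppose by symmetry that $a=\nu(H)\le n/2$.
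The smallest $a_v$ is at most $1/2$ and at most $a/2$.
With probability at least $\frac12(1-e^{-a/2})$, that point avoids $H$ while another point falls in $H$.

By symmetry, it remains to bound the second derivative of $\Pi=\prod_vx_v$.
Write $y_v=z_v(H)$, $Y=\sum_vy_v=z(H)$ and $A=\nu(H)\ge a$.
Let $\Pi_v$ and $\Pi_{vw}$ be the products with the indicated factors omitted.
All these products are at most $e^{2-A}$.
Expanding $(x_v+a_v)(x_w+a_w)=1$ gives
\[
\Pi_{vw}=\Pi+a_v\Pi_v+a_w\Pi_w+a_va_w\Pi_{vw}.
\]
Therefore
\[
\partial_z^2\Pi=\sum_{v\ne w}y_vy_w\Pi_{vw}
=\Pi\,(Y^2-\|y\|_2^2)+2\sum_va_v\Pi_vy_v(Y-y_v)+\sum_{v\ne w}a_va_w\Pi_{vw}y_vy_w .
\]
Since $\sum_va_v|y_v|\le\sqrt A\,\|y\|_2$, the absolute value of the right side is $O((1+A)e^{-A})(Y^2+\|y\|_2^2)$.
Finally, $(1+A)e^{-A}\lesssim e^{-a/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Consider the polytope
\[
Z=\Bigl\{2\sum_sw_s\,s\;:\;0\le w_s\le\mu_s,\ \sum_sw_s=\tfrac12\Bigr\}.
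\]
A linear function is maximized over $Z$ by taking the highest half unit of mass.
Weighted selection does this in $O(m)$ time.
Let $a_t$ be the smaller of the masses on the two sides of $\ip xu=t$.
The width of $Z$ in direction $u$ is $2\int\min\{a_t,1/2\}\,dt$, which is $\asymp W_\mu(u)$ by Lemma~\ref{lem:cross}.

We fit a simplex to $Z$ in the manner of \cite{BH}.
Take any $z_0\in Z$.
For $i=1,\dots,d$, take $u_i\neq0$ orthogonal to the affine hull of $z_0,\dots,z_{i-1}$, and let $z_i\in Z$ maximize $|\ip{u_i}{z_i-z_0}|$.
The maximum is positive because the sites span $\R^d$.
Map $z_0$ to the origin and $z_i$ to the $i$th basis vector.
In these coordinates, the choice of $z_i$ gives $|z^{(i)}|\le1+\sum_{j>i}|z^{(j)}|$ for the coordinates of every $z\in Z$.
So $Z$ contains the standard simplex and lies in $R_0B$ for a constant $R_0$.
This proves $W_\mu(u)\asymp|u|$.

Let $u$ be a unit vector.
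The sites with $\ip su>R_0$ have mass less than $1/2$, so the highest half unit of mass includes all of them.
The rest of that half unit lies at height at least $-R_0$, because $\Lambda\ge1$ and the lowest half unit has average height at least $-R_0$.
Hence $\sum_{\ip su>R_0}\mu_s\ip su\le R_0$.
Applying this to the $2d$ signed basis vectors gives $\sum_{|s|>\sqrt dR_0}\mu_s|s|\lesssim1$.
A large enough constant $R$ now satisfies \eqref{eq:normal}.
\end{proof}

\section{Missing Details in Section~\ref{sec:upper}}\label{app:plane}

\begin{proof}[Proof of the second part of Lemma~\ref{lem:groups}]
Consider the pseudometric $\Delta_K(s,s')=\max_{|u|=1}|g_u(s)-g_u(s')|$.
It is the Hausdorff distance between $\conv(K\cup\{s\})$ and $\conv(K\cup\{s'\})$, so it is computable in polynomial time.
We treat each class $X_r$ separately.

First let $r<2R$, and put $J=\lceil(r/\delta)^{1/3}\rceil$.
Apply Theorem~\ref{thm:cover} to $K+2rB$, centered at its centroid, with parameter $\min\{r,1\}$.
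This covers $X_r$ by $O(r^{-1/2})$ symmetric bodies whose threefold expansions lie in $K+O(r)B$.
If $g_u$ is positive somewhere on such a body, then the body has width $O(r)$ in direction $u$; otherwise its expansion would leave $K+O(r)B$.
Cover each body by $O(J^2)$ translates of its copy scaled by $1/J$, and intersect them with the body.
The resulting $O(J^2r^{-1/2})$ sets have $\Delta_K$-diameter $O(r/J)$.
Greedy clustering in $\Delta_K$ therefore finds $O(J^2r^{-1/2})$ clusters of diameter $O(r/J)$.

Split each cluster at $a/J^2$.
Since $\mu(X_r)\lesssim ar^{-1/2}$ by \eqref{eq:mass}, there are still $O(J^2r^{-1/2})$ groups.
The mass of each group times its $\Delta_K$-diameter is $O(ar/J^3)=O(a\delta)$.
Summing $r^{-1/2}(r/\delta)^{2/3}$ over the dyadic values $r<2R$ gives $O(\delta^{-2/3})$ groups.

Next let $2R\le r<1/\delta$, and put $J=\lceil(\delta r)^{-1/3}\rceil$.
The sites of $X_r$ have $|s|\asymp r$ and $|s|>R$, so $\mu(X_r)\lesssim1/r$ by \eqref{eq:normal}.
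Cover them by $O(J^2)$ squares of side $r/J$, and split the sites of each square at $1/(rJ^2)$.
This gives $O(J^2)$ groups, each with mass times diameter $O(J^{-3})=O(\delta|s|)$.
Summing over $r$ again gives $O(\delta^{-2/3})$ groups.

The remaining sites have total mass $O(\delta)$ by \eqref{eq:normal}.
They form a single group, which satisfies the required bound because $g_u(s)\lesssim|s|$.
\end{proof}

\end{document}
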